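\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title{Stable Categories with a Finite Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected self-injective algebra over an algebraically closed field is tame, and indeed domestic, as soon as its stable Auslander-Reiten quiver has one Euclidean component. More generally, a single component $\ZZ\Delta$, with $\Delta$ finite and not Dynkin, determines the Auslander-Reiten quiver of a connected algebraic triangulated category up to a number of repetitions. The method is to show that induction and coinduction from a slice of the component agree, so that the derived category of $k\Delta$ is copied onto the whole category.
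\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a connected self-injective algebra of finite dimension over an algebraically closed field $k$. Our subject is the influence that one component of its stable Auslander-Reiten quiver has on the others, when that component has only finitely many $\tau$-orbits.

If the component is finite then $\Lambda$ has finite representation type, by a theorem of Auslander, and Riedtmann~\cite{Rie} showed that the indecomposable objects of the stable category are covered by the mesh category of a Dynkin quiver. If the component is infinite, it has the form $\ZZ\Delta$ for a finite acyclic quiver $\Delta$ that is Euclidean or wild \cite{HPR,Zha}. Such components occur for orbit algebras of the repetitive algebras of tilted algebras, studied by Skowro\'nski~\cite{Sko} in the Euclidean case and by Erdmann, Kerner and Skowro\'nski~\cite{EKS} in the wild case. For these algebras the stable quiver consists of finitely many copies of $\ZZ\Delta$ and of the regular components of $k\Delta$. The question is whether the presence of one component $\ZZ\Delta$ always forces this picture. In particular, can a wild self-injective algebra have a Euclidean component?

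There are answers for particular classes of algebras. For blocks of group algebras, work of Webb, Okuyama and Bessenrodt \cite{Web,Oku,Bes} confines Euclidean components to blocks with Klein four defect group. Erdmann and Skowro\'nski~\cite{ES} settled the case of special biserial algebras, and Scherotzke~\cite{Sch} found restrictions for a further class. Other results assume something about the morphisms in a slice. Thus Skowro\'nski and Yamagata~\cite{SY} work with a slice whose endomorphism algebra is hereditary, and the recognition theorem of Keller and Reiten~\cite{KR} for cluster categories starts from a cluster-tilting object. To our knowledge the question has remained open when nothing is given except the shape of the component. The difficulty is that the shape gives no evident control over the infinite radical.

We answer the question in general. Suppose that the stable quiver of $\Lambda$ has a component $\ZZ\Delta$ as above. We show that for some integer $m\ge1$ the stable quiver is the disjoint union of $m$ copies of $\ZZ\Delta$ and $m$ copies of the regular part of the Auslander-Reiten quiver of $k\Delta$. Moreover $\Lambda$ is domestic if $\Delta$ is Euclidean, and wild otherwise (Theorem~\ref{selfinjective-theorem}). This follows from a result about algebraic triangulated categories (Theorem~\ref{covering-theorem}), which says that a connected category with such a component is covered by $D^b(k\Delta)$. Our results concern the stable category and the representation type; we do not give a presentation of $\Lambda$ itself.

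The method comes from the theory of \textit{clamping} of Diveris, Purin and Webb~\cite{DPW}. They observed that induction and coinduction from a clamped interval of a poset agree on complexes supported in its interior, and used this to copy Auslander-Reiten triangles from the interval into the poset. We replace the interval by a slice and argue in the opposite direction. The triangles of one component are copied by construction, and we deduce that induction and coinduction agree on every object. All the remaining triangles are then copied as well. In contrast to the situation for posets, our induction functor need not be full, and restriction may produce unbounded complexes.

Section 2 constructs induction, restriction and coinduction for a slice. The choice of irreducible morphisms made there follows Riedtmann's construction of covering functors.

Section 3 contains the main step, that the restriction of an object of the given component has no regular summand. The wild case adapts an argument of Kerner on maps between regular modules. The Euclidean case uses additive functions, in the tradition of \cite{HPR,Web}.

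In Section 4 we prove that induction agrees with coinduction and obtain the covering theorem, together with criteria for recognizing orbit categories and cluster categories. Section 5 returns to self-injective algebras.

Background on Auslander-Reiten triangles and on derived categories of quivers may be found in \cite{Hap,RV}, and on dg categories in \cite{Kel}. For representations of Euclidean and wild quivers we use \cite{Rin} and \cite{Ker}.

\section{Induction from a slice}

The field $k$ is algebraically closed throughout. Let $\calT$ be a $k$-linear triangulated category with finite dimensional morphism spaces, split idempotents and a Serre functor $\nu$. We suppose that $\calT$ is \textit{algebraic}, so that $\calT=H^0(\calA)$ for a pretriangulated dg category $\calA$. Auslander-Reiten triangles exist in $\calT$, with translate $\tau=\nu[-1]$. We write $\hom(U,Z)$ for $\dim\Hom(U,Z)$.

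In the Auslander-Reiten quiver, the number of arrows $U\to Z$ is the dimension of the space $\Rad(U,Z)/\Rad^2(U,Z)$ of irreducible morphisms. A morphism out of an indecomposable object $U$ is minimal left almost split precisely when its components give bases of these spaces, and the dual statement also holds. A \textit{slice} of $\ZZ\Delta$ is a connected, convex, full subquiver meeting each $\tau$-orbit once. The following is assumed until the end of Section 4.

\begin{hypothesis}\label{slice-hypothesis}
The Auslander-Reiten quiver of $\calT$ has a component $\calC\cong\ZZ\Delta$, where $\Delta$ is a finite connected quiver that has no oriented cycles and is not of Dynkin type.
\end{hypothesis}

Let $A$ be the path algebra of $\Delta$, with the convention that morphisms $P_i\to P_j$ between indecomposable projective modules have as a basis the paths from $i$ to $j$. Put $\calD=D^b(A)$. Let $\calR$ be the set of indecomposable regular $A$-modules. Let $\calP\cong\ZZ\Delta$ be the component of $\calD$ consisting of the indecomposable preprojective modules and the objects $I[-1]$ with $I$ indecomposable preinjective. Each indecomposable object of $\calD$ lies in exactly one of the sets $\calP[n]$, $\calR[n]$. We call an indecomposable object of $\calD$ or $\calT$ \textit{transjective} if it lies in a shift of $\calP$ or of $\calC$.

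We will use the following standard facts, in which $P,P'\in\calP$, $K\in\calR$, and $L\in\calD$ is indecomposable.
\begin{enumerate}
\item[(a)] If $\Hom(P,L)\ne0$ then $L\in\calP\cup\calR\cup\calP[1]$. If $\Hom(K,L)\ne0$ then $L\in\calR\cup\calP[1]\cup\calR[1]$.
\item[(b)] If $\Hom(P,P')\ne0$ there is a path from $P$ to $P'$ in $\calP$. Hence $\Hom(\tau^{-t}P,P')=0$ and $\Hom(\tau^tP,P'[1])=0$ for $t\gg0$.
\item[(c)] For every $t\in\ZZ$ we have $\hom(\tau^tA,K)=\dim\tau^{-t}K>0$.
\end{enumerate}

Let $X_i$ be the objects of the slice of $\calC$ given by $\Delta$, and put $X=\bigoplus X_i$. For the arrows $a:i\to j$ choose closed morphisms $x_a:X_i\to X_j$ of degree $0$ in $\calA$ that give bases of the spaces of irreducible morphisms. Since $A$ is a path algebra without relations, $P_i\mapsto X_i$ and $a\mapsto x_a$ define a dg functor. Its extension to bounded complexes of projectives is an exact functor
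$$
G:\calD\to\calT,
$$
which we call \textit{induction}. The \textit{restriction} of $Z\in\calT$ is the complex of $A$-modules $RZ=\bigoplus_i\calA(X_i,Z)$, regarded as an object of the unbounded derived category of $A$. There is an adjunction
\begin{equation}\label{adjunction}
\Hom(GK,Z)\cong\Hom(K,RZ),\qquad K\in\calD,\ Z\in\calT.
\end{equation}
The modules $H^n(RZ)=\Hom(X,Z[n])$ are finite dimensional. As $A$ is hereditary, $RZ$ is both the direct sum and the product of the $H^n(RZ)[-n]$. It is therefore a direct sum of indecomposable objects of $\calD$, and only finitely many of these admit a nonzero map to or from any given object of $\calD$.

We define \textit{coinduction} by $G^\sharp K=\nu G\nu^{-1}K\cong\tau G\tau^{-1}K$. Serre duality on both sides of \eqref{adjunction} gives an isomorphism, natural in $Z$,
\begin{equation}\label{coadjunction}
\Hom(Z,G^\sharp K)\cong\Hom(RZ,K).
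\end{equation}

\begin{proposition}\label{transjective-copying}
For each $n$, induction gives an isomorphism of translation quivers $\calP[n]\to\calC[n]$, and takes the Auslander-Reiten triangles of $\calP[n]$ to Auslander-Reiten triangles.
\end{proposition}

\begin{proof}
We may take $n=0$ and identify both $\calP$ and $\calC$ with $\ZZ\Delta$. Say that a slice of $\calP$ is \textit{matched} if $G$ takes its vertices to the corresponding vertices of $\calC$, and its arrows can be represented by morphisms that give bases of the spaces of irreducible morphisms both before and after applying $G$. The slice formed by the $P_i$ is matched.

Let $U$ be a source of a matched slice. All arrows of $\ZZ\Delta$ starting at $U$ belong to the slice. They assemble into a minimal left almost split map $U\to E$ whose image $GU\to GE$ is also minimal left almost split. Hence $G$ takes the Auslander-Reiten triangle $U\to E\to\tau^{-1}U\to U[1]$ to an Auslander-Reiten triangle. It follows that $G\tau^{-1}U\cong\tau^{-1}GU$, and that the components of $E\to\tau^{-1}U$ give bases before and after applying $G$. Replacing $U$ by $\tau^{-1}U$ thus yields another matched slice. The dual argument applies at a sink, and every mesh is reached by a sequence of these steps.
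\end{proof}

\begin{corollary}\label{multiplicity-corollary}
Let $P\in\calD$ be transjective and let $Z\in\calT$.
\begin{enumerate}
\item A morphism $GP\to Z$ is split mono if and only if its adjoint $P\to RZ$ is split mono. In particular the unit $P\to RGP$ is split mono.
\item The multiplicity of $P$ as a summand of $RZ$ equals the multiplicity of $GP$ as a summand of $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P\to E$ be minimal left almost split, so that $GP\to GE$ is as well. Under \eqref{adjunction} the image of $\Hom(GE,Z)\to\Hom(GP,Z)$ corresponds to the image of $\Hom(E,RZ)\to\Hom(P,RZ)$. These images consist of the morphisms that are not split mono, and their codimensions are the two multiplicities.
\end{proof}

\begin{example}
Let $\calT$ be the stable category of $k[x,y]/(x^2,y^2)$. The modules $\Omega^ik$ with $i\in\ZZ$ form a component $\calC\cong\ZZ\Delta$, where $\Delta$ is the Kronecker quiver. Here $\calC[1]=\calC$, so the restriction of the simple module has one summand in every $\calP[n]$. This restriction is an unbounded complex, and $G$ is not full.
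\end{example}

\section{Restrictions of transjective objects}

Corollary~\ref{multiplicity-corollary} identifies the transjective summands of a restriction but says nothing about the other summands. It is in excluding these that the finiteness of $\Delta$ is decisive.

\begin{proposition}\label{no-regular-summand}
If $Z\in\calT$ is transjective, then every indecomposable summand of $RZ$ is transjective.
\end{proposition}

After a shift, we must rule out the possibility that some $K\in\calR$ is a summand of $RZ$ with $Z\in\calC[n]$. We treat wild quivers first. The last paragraph of the proof is Kerner's argument for the vanishing of $\Hom(\tau^tL,K)$ when $L$ and $K$ are regular and $t\gg0$; see \cite{Ker}.

\begin{proof}[Proof of Proposition~\ref{no-regular-summand} when $\Delta$ is wild]
Take $u$ so large that no summand of $G\tau^{-u}A$ is a predecessor of $Z$ in the Auslander-Reiten quiver, where $Z$ counts as its own predecessor. By (c) there is a nonzero map $y:Y\to K$ from an indecomposable summand $Y$ of $\tau^{-u}A$. Let $f:GY\to Z$ be adjoint to $Y\to K\to RZ$.

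For $t\gg0$ the summands of $S_t=G\tau^tA[n]$ form a slice of $\calC[n]$ consisting of predecessors of $Z$. A map from $GY$ to a predecessor $V$ of $Z$ is not an isomorphism, so it factors through the middle term of the Auslander-Reiten triangle ending at $V$. Repeating this until the slice is reached, we see that $f$ factors through a direct sum of copies of $S_t$. Now take adjoints and project from $RZ$ to $K$. We find that $y$ factors through a direct sum of copies of $RS_t$. Hence $RS_t$ has an indecomposable summand $L$ with
$$
\Hom(Y,L)\ne0\quad\hbox{and}\quad\Hom(L,K)\ne0.
$$
By (a), $L$ lies in $\calP$ or $\calR$. If $L\in\calP$ then $GL$ is a summand of $S_t$ by Corollary~\ref{multiplicity-corollary}, and $GY$ is a predecessor of $GL$ by (b). This contradicts the choice of $Y$. Thus $L\in\calR$.

Let $U_t$ be the image of a nonzero map $L\to K$. It is a quotient of one regular module and a submodule of another, so it is regular. For $t\ge1$ the object $\tau^tA[1]$ is a module, and so $\Hom(\tau^tA,-)$ is right exact on $A$-modules. Therefore
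$$
\dim\tau^{-t}U_t\le\hom(\tau^tA,L)\le\hom(G\tau^tA,S_t)=\hom(X,X[n]),
$$
where the equality holds because $G\tau^tA\cong\tau^tX$. The right side does not depend on $t$. On the other hand, for a nonzero regular module $U$ over a wild quiver, $\dim\tau^{-t}U$ depends only on $t$ and the dimension vector of $U$, and it tends to infinity with $t$ \cite{Ker}. The submodules $U_t$ of $K$ have only finitely many dimension vectors, so we have a contradiction.
\end{proof}

For the rest of this section $\Delta$ is Euclidean. Regular modules are now $\tau$-periodic, and we must count more closely. Let $\chi$ be the Euler form of $A$, let $\delta$ be the minimal positive imaginary root, and put
$$
\partial(Y)=\chi(Y,\delta)=-\chi(\delta,Y).
$$
The function $\partial$ is positive on $\calP$, and it spans the space of $\tau$-invariant additive functions on $\calP$. There are positive integers $p,c$ such that $\tau^pK\cong K$ for all $K\in\calR$, and $[\tau^pY]=[Y]-c\,\partial(Y)\delta$ in the Grothendieck group for all $Y\in\calD$. Set
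$$
Q=\bigoplus_{j=0}^{p-1}\tau^jA,\qquad Q_t=\tau^{pt}Q,\qquad\kappa=c\,\partial(Q)>0.
$$

We attach three quantities to an object $Z\in\calT$. Let $d(Z)$ be the sum of $\partial(P)$ over the summands $P\in\calP$ of $RZ$, counted with multiplicity. By Corollary~\ref{multiplicity-corollary} we have $d(GP)=\partial(P)$ for $P\in\calP$, while $d$ vanishes on indecomposable objects outside $\calC$. Let $s(Z)=\hom(Q,L_0\oplus L_1)$, where $L_i$ is the regular part of $H^i(RZ)$. Finally put
$$
F_t(Z)=\hom(GQ_t,Z)+\hom(GQ_{-t},Z[1]).
$$

\begin{lemma}\label{counting-lemma}
\begin{enumerate}
\item For each $Z\in\calT$ we have $F_t(Z)=2\kappa t\,d(Z)+s(Z)$ when $t\gg0$.
\item There are constants $s_n$ such that $s(Z)=s_n\,d(Z[-n])$ for all $Z\in\calC[n]$.
\item If $K\in\calR$ then $GK$ has no transjective summand.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use \eqref{adjunction}. By (a) and (b), for $t\gg0$ the only summands of $RZ$ contributing to $F_t(Z)$ are $L_0$, $L_1[-1]$ and those in $\calP$. The first two contribute $s(Z)$, because they are fixed by $\tau^p$. A summand $P\in\calP$ contributes
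$$
\hom(Q_t,P)+\hom(Q_{-t},P[1])=\chi(Q_t,P)-\chi(Q_{-t},P)=2\kappa t\,\partial(P).
$$

(2) By Proposition~\ref{transjective-copying}, $F_t(\tau Z)$ is obtained from $F_t(Z)$ by replacing $Q$ with $\tau^{-1}Q$. This replacement changes neither $\kappa$ nor $\hom(Q,L)$ for regular $L$. The calculation in (1) therefore shows that $s(\tau Z)=s(Z)$.

The function $\hom(U,-)$ is additive on the Auslander-Reiten triangle ending at $Z$ unless $Z$ or $Z[-1]$ is a summand of $U$. So $F_t$ is additive on any given Auslander-Reiten triangle when $t\gg0$, and by (1) so is $s$. Thus $s$ is a $\tau$-invariant additive function on $\calC[n]\cong\calP$, and it must be a multiple of $\partial$.

(3) Fix $n$ and let $Z$ range over $\calC[n]$. By (2) the numbers $s(Z)$ and $s(Z[-1])$ are bounded, so the regular parts of $H^0(RZ)$ and $H^{-1}(RZ)$ have bounded dimension. Also $RZ$ has at most one summand in $\calP[1]$, and $\hom(K,-)$ is bounded on $\calP[1]$ since $K$ is $\tau$-periodic. By (a), $\hom(GK,Z)=\hom(K,RZ)$ is bounded on $\calC[n]$. However, for fixed $P\in\calP[n]$ the numbers $\hom(GP,GP')\ge\hom(P,P')$ are unbounded as $P'$ ranges over $\calP[n]$. Hence $GP$ is not a summand of $GK$.
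\end{proof}

\begin{proof}[Proof of Proposition~\ref{no-regular-summand} when $\Delta$ is Euclidean]
Choose a nonzero map $y:A\to K$, and let $f:X\to Z$ be adjoint to $A\to K\to RZ$. Note that $f$ factors through $GK$. Complete it to a triangle
$$
X\xrightarrow{f}Z\to W\to X[1].
$$
The long exact sequences give
\begin{equation}\label{cone-count}
F_t(W)=F_t(Z)+F_t(X[1])-e_t,
\end{equation}
where $e_t$ is the sum of the ranks of the four maps $\Hom(GQ_t,f)$, $\Hom(GQ_t,f[1])$, $\Hom(GQ_{-t},f[1])$ and $\Hom(GQ_{-t},f[2])$.

By Lemma~\ref{counting-lemma}(3) and Corollary~\ref{multiplicity-corollary}, all cohomology modules of $RGK$ are regular. So $\hom(GQ_t,GK[j])$ is independent of $t$ for each $j$, and $e_t$ is bounded. Comparing the coefficients of $t$ in \eqref{cone-count} gives $d(W)=d(Z)+d(X[1])$. The same reasoning applies to every shift of $f$, so that
$$
d(W[-j])=d(Z[-j])+d(X[1-j])\quad\hbox{for all }j.
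$$
Let $J$ be a set of integers indexing the distinct components $\calC[j]$. Since $s\ge0$, we obtain a lower bound for $s(W)$ by counting only the transjective summands of $W$. Lemma~\ref{counting-lemma}(2) then gives
$$
s(W)\ge\sum_{j\in J}s_j\,d(W[-j])=s(Z)+s(X[1]).
$$
Comparing this with the constant terms in \eqref{cone-count}, we find that $e_t=0$ for $t\gg0$.

However, for $t\ge0$ the map $\tau^{-pt}y$ is a nonzero homomorphism of modules, so its composite with some map from $A$ is nonzero. Hence there is $b:\tau^{pt}A\to A$ with $yb\ne0$. The adjoint of $f\circ Gb$ is $yb$ followed by the split inclusion $K\to RZ$, and it is nonzero. Thus $e_t>0$, a contradiction.
\end{proof}

\section{Induction agrees with coinduction}

We again allow $\Delta$ to be Euclidean or wild. The first task is to find out what induction does to a regular module.

\begin{lemma}\label{regular-induction}
Let $K\in\calR$.
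\begin{enumerate}
\item All cohomology modules of $RGK$ are regular.
\item The unit $K\to RGK$ induces an isomorphism $K\to H^0(RGK)$. Thus it is split mono, and $G:\Hom(P,K)\to\Hom(GP,GK)$ is bijective for all $P\in\calP$.
\item If $\calC[n]\ne\calC$ then $\Hom(U,GK)=0$ for all $U\in\calC[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\in\calT$ be transjective. By Proposition~\ref{no-regular-summand}, any map $GK\to Z$ is a sum of maps that factor through some $Gv$, where $v:K\to P$ and $P$ is transjective. Now $v$ factors through the minimal right almost split map $E\to P$, and $GE\to GP$ lies in the radical of $\calT$. So $Z$ is not a summand of $GK$, and we apply Corollary~\ref{multiplicity-corollary}.

(2) and (3). Fix $n$ and a projective resolution $0\to P'\to P''\to K\to0$. Consider $P'[1]$, together with the finitely many summands in $\calP[1]$ of $RGP'[n]$, $RGP'[n+1]$ and $RGP''[n]$. By (b) we may choose $Y=\tau^tA$ having no nonzero map to any of these.

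For $j=n-1$ and $j=n$, every map $Y\to RGK[j]$ factors through the regular module $H^j(RGK)$. The object $RGP'[j+1]$ is a sum of transjective objects, and a regular module maps nontrivially only to those in $\calP[1]$. So the composite $Y\to RGK[j]\to RGP'[j+1]$ is zero. This gives an exact sequence
$$
0\to\Hom(GY,GP'[n])\to\Hom(GY,GP''[n])\to\Hom(GY,GK[n])\to0.
$$

If $\calC[n]\ne\calC$ then $RGP''[n]$ has no summand in $\calP$, so the middle term vanishes. By (c) we get $H^n(RGK)=0$. Since $\Hom(GP[-n],GK)=\Hom(P,H^n(RGK))$ for $P\in\calP$, this proves (3).

If $n=0$, Corollary~\ref{multiplicity-corollary} shows that the units are split mono for $P'$ and $P''$, and that they account for all summands of $RGP'$ and $RGP''$ lying in $\calP$. So $G$ maps the exact sequence
$$
0\to\Hom(Y,P')\to\Hom(Y,P'')\to\Hom(Y,K)\to0
$$
to the previous one by isomorphisms on the first two terms, and hence on the third. This says that $K\to H^0(RGK)$ becomes an isomorphism on applying $\tau^{-t}$, which proves (2).
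\end{proof}

The next result is the counterpart for slices of the agreement of induction and coinduction on a clamped interval in \cite[Section 2]{DPW}.

\begin{proposition}\label{agreement-proposition}
Let $K$ be an indecomposable object of $\calD$.
\begin{enumerate}
\item $GK\cong G^\sharp K$.
\item A morphism $f:GK\to Z$ is split mono if and only if its adjoint $\bar f:K\to RZ$ is split mono.
\item $GK$ is indecomposable, and $G$ takes the Auslander-Reiten triangle starting at $K$ to an Auslander-Reiten triangle.
\end{enumerate}
\end{proposition}

\begin{proof}
For transjective $K$ this was shown in Section 2, so after a shift we may suppose that $K\in\calR$.

(1) and (2). Write $\eta:K\to RGK$ for the unit. If $f$ is split mono then so is $\bar f=Rf\circ\eta$, by Lemma~\ref{regular-induction}(2). Conversely, suppose that $q\bar f=1$ for some $q:RZ\to K$. By Yoneda's lemma the bijection \eqref{coadjunction} has the form $g\mapsto\epsilon\circ Rg$ for a fixed $\epsilon:RG^\sharp K\to K$. Let $g:Z\to G^\sharp K$ correspond to $q$, and put
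$$
\theta=gf:GK\to G^\sharp K.
$$
Then $\epsilon\circ R\theta\circ\eta=1$. We claim that $\theta$ is an isomorphism.

Let $P\in\calP$. Every map $GP\to GK$ has the form $Gy$ with $y:P\to K$, and $y$ is recovered from $\theta\circ Gy$ by taking the adjoint and composing with $\epsilon$. So $\Hom(GP,\theta)$ is injective. It is bijective because, by Lemma~\ref{regular-induction}(2) for $\tau^{-1}K$ and for $K$,
$$
\hom(GP,G^\sharp K)=\hom(G\tau^{-1}P,G\tau^{-1}K)=\hom(P,K)=\hom(GP,GK).
$$
If $U\in\calC[n]\ne\calC$, then $\Hom(U,GK)$ and $\Hom(U,G^\sharp K)\cong\Hom(\tau^{-1}U,G\tau^{-1}K)$ both vanish, by Lemma~\ref{regular-induction}(3). Hence no shift of an object of $\calC$ has a nonzero map to the cone of $\theta$. The triangulated subcategory generated by $\calC$ contains the image of $G$ and is stable under $\tau$, so it contains this cone. The cone is therefore zero.

Thus $\theta$ is an isomorphism and $f$ is split mono. Taking $f$ to be the identity of $GK$ gives (1).

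(3) Write $GK=\bigoplus Z_i$ with the $Z_i$ indecomposable. As $\eta$ is split mono and $\End(K)$ is local, some component $K\to RZ_i$ of $\eta$ is split mono. By (2) the projection $GK\to Z_i$ is split mono, so $GK=Z_i$.

Let $K\to E\to\tau^{-1}K\to K[1]$ be the Auslander-Reiten triangle. A map $f:GK\to Z$ factors through $GE$ if and only if $\bar f$ factors through $E$. By (2) this happens exactly when $f$ is not split mono. So $GK\to GE$ is left almost split. Its cone $G\tau^{-1}K$ is indecomposable, and therefore the induced triangle is an Auslander-Reiten triangle.
\end{proof}

We call $\calT$ \textit{connected} if it is not a product of two nonzero triangulated subcategories. Let $m$ be the least positive integer with $\calC[m]=\calC$, and put $m=\infty$ if there is none.

\begin{theorem}\label{covering-theorem}
Suppose that $\calT$ is connected and satisfies Hypothesis~\ref{slice-hypothesis}.
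\begin{enumerate}
\item Every object of $\calT$ is isomorphic to $GK$ for some $K\in\calD$.
\item If $Z\in\calT$ is indecomposable, then $RZ$ is the direct sum of the indecomposable objects $L\in\calD$ with $GL\cong Z$, each taken once. Consequently
$$
\Hom(GK,Z)\cong\bigoplus_{GL\cong Z}\Hom(K,L)\quad\hbox{for all }K\in\calD.
$$
\item If $m$ is finite, $G$ induces an isomorphism from the union of the translation quivers $(\calP\cup\calR)[n]$ with $0\le n<m$ to the Auslander-Reiten quiver of $\calT$. If $m=\infty$, then $G$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Z$ be indecomposable with $RZ\ne0$, and let $K$ be an indecomposable summand of $RZ$. By Proposition~\ref{agreement-proposition}(2) the adjoint map $GK\to Z$ is split mono, so it is an isomorphism. If instead $RZ=0$, then for every $K$ we have $\Hom(GK,Z)=0$ and
$$
\Hom(Z,GK)\cong\Hom(Z,G^\sharp K)\cong\Hom(RZ,K)=0.
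$$
Thus every object is a direct sum of an induced object and an object killed by $R$. Each of these two classes is the orthogonal of the other, so both are triangulated subcategories. By connectedness the second one is zero.

(2) In view of Proposition~\ref{agreement-proposition}(3), the proof of Corollary~\ref{multiplicity-corollary}(2) now applies to every indecomposable object of $\calD$.

(3) Let $Z$ be indecomposable. We claim that $RZ$ has at most one summand in each $(\calP\cup\calR)[n]$, and that the $n$ for which there is one form a coset of $\{j\mid\calC[j]=\calC\}$. For transjective $Z$ this follows from Section 2 and Proposition~\ref{no-regular-summand}.

Otherwise, after a shift, $Z=GK$ with $K\in\calR$, and the cohomology of $RZ$ is regular. By Lemma~\ref{regular-induction}, $\Hom(U,Z)\ne0$ for some $U\in\calC[n]$ if and only if $\calC[n]=\calC$. So these are exactly the $n$ for which $RZ$ has a summand $L\in\calR[n]$. For such a summand $GL\cong Z$, and Lemma~\ref{regular-induction}(2), applied to $L[-n]$, shows that $H^{-n}(RZ)\cong L[-n]$. Hence $L$ is the only summand in $\calR[n]$, which proves the claim.

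When $m$ is finite it follows that $G$ is bijective on the vertices of the two translation quivers in question. It preserves Auslander-Reiten triangles, so it is an isomorphism. When $m=\infty$ the claim shows that the unit $K\to RGK$ is always an isomorphism, so $G$ is fully faithful as well as dense.
\end{proof}

Except when $m=1$, the covering can be described as a passage to an orbit category in the sense of \cite{Kel2}.

\begin{corollary}
If $2\le m<\infty$ in Theorem~\ref{covering-theorem}, there is an autoequivalence $\phi$ of $\calD$ such that $G$ induces an equivalence of $k$-categories $\calD/\phi\to\calT$.
\end{corollary}

\begin{proof}
Let $U_i\in\calP[m]$ be the object with $GU_i\cong X_i$. The $U_i$ form a slice, so their sum $U$ is a tilting object \cite{Hap}. Since $m\ge2$, Theorem~\ref{covering-theorem} and (a) show that $G$ is fully faithful on each $\calP[n]$. Hence the $x_a$ lift to maps $u_a:U_i\to U_j$, and these identify $A$ with $\End(U)$. Let $\phi:\calD\to\calD$ be the induction functor defined by the $U_i$ and $u_a$. It is an equivalence, and it takes $(\calP\cup\calR)[n]$ to $(\calP\cup\calR)[n+m]$.

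The functors $G\phi$ and $G$ are defined by representations of $\Delta$ in $\calA$ that become isomorphic in $\calT$. Since there are no relations, isomorphisms at the vertices together with a homotopy for each arrow give a quasi-isomorphism of the corresponding bimodules. So $G\phi\cong G$.

For indecomposable $L$, the adjoints $\phi^jL\to RGL$ of the resulting isomorphisms $G\phi^jL\to GL$ are split mono. By Theorem~\ref{covering-theorem} they account for all summands of $RGL$, so $\bigoplus_j\phi^jL\to RGL$ is an isomorphism. Applying $\Hom(K,-)$ shows that $\calD/\phi\to\calT$ is fully faithful, and we already know that it is dense.
\end{proof}

We can also recognize acyclic cluster categories without being given a cluster-tilting object.

\begin{corollary}
If $\calT$ is connected, $2$-Calabi-Yau, and satisfies Hypothesis~\ref{slice-hypothesis}, then $\calT$ is triangle equivalent to the cluster category of $A$.
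\end{corollary}

\begin{proof}
Here $\tau\cong[1]$, so $m=1$ and $RGP=\bigoplus_n\tau^{-n}P[n]$ for $P\in\calP$. Taking $P$ projective gives $\End(X)\cong A$ and $\Hom(X,X[1])=0$.

Suppose that $Z$ is indecomposable and that $H^1(RZ)=\Hom(X,Z[1])$ vanishes. Then $RZ$ has no summand in $\calR[-1]$, so $Z=GP$ with $P\in\calP$. Neither $P$ nor $\tau P[-1]$ has cohomology in degree $1$. The first condition makes $P$ preprojective, and the second then makes it projective. Thus $X$ is cluster-tilting. By \cite{KR}, an algebraic $2$-Calabi-Yau category with a cluster-tilting object whose endomorphism algebra is the path algebra of an acyclic quiver is the cluster category of that algebra.
\end{proof}

\section{Self-injective algebras with a finite slice}

The stable category of a self-injective algebra $\Lambda$ is algebraic and has a Serre functor. Its Auslander-Reiten quiver is the stable Auslander-Reiten quiver of $\Lambda$. If $\Lambda$ is connected and not simple then its stable category is connected. Indeed, simple modules with a nonsplit extension between them must lie in the same factor of any product decomposition, and the simple modules generate the category.

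Recall that $\Lambda$ is \textit{domestic} if there are finitely many $k[x]$-$\Lambda$-bimodules $M_j$, free of finite rank over $k[x]$, such that in each dimension all but finitely many indecomposable modules have the form $k[x]/(x-\lambda)^r\otimes_{k[x]}M_j$. A domestic algebra is tame.

\begin{theorem}\label{selfinjective-theorem}
Let $\Lambda$ be a connected finite dimensional self-injective algebra over an algebraically closed field. Suppose that its stable Auslander-Reiten quiver has a component $\ZZ\Delta$, where $\Delta$ is a finite connected acyclic quiver that is not Dynkin.
\begin{enumerate}
\item For some integer $m\ge1$, the stable Auslander-Reiten quiver of $\Lambda$ is the disjoint union of $m$ copies of $\ZZ\Delta$ and $m$ copies of the regular part of the Auslander-Reiten quiver of $k\Delta$.
\item If $\Delta$ is Euclidean then $\Lambda$ is domestic.
\item If $\Delta$ is wild then $\Lambda$ is wild.
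\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{covering-theorem} to the stable category $\calT$ of $\Lambda$.

(1) A surjection from a non-projective indecomposable module to a simple module does not factor through a projective module. Hence $\Hom_\calT(X[n],\Lambda/\Rad\Lambda)\ne0$ for every $n$. This is impossible if $\calT\simeq\calD$, so $m$ is finite, and Theorem~\ref{covering-theorem}(3) applies.

(2) There is a $k[x]$-$A$-bimodule $N$, free of finite rank over $k[x]$, such that the modules $N_{\lambda,r}=k[x]/(x-\lambda)^r\otimes_{k[x]}N$ include all indecomposable regular $A$-modules outside finitely many tubes. Its standard resolution has the form
$$
0\to k[x]\otimes P'\xrightarrow{u}k[x]\otimes P''\to N\to0
$$
with $P'$ and $P''$ projective over $A$. It splits over $k[x]$, so it specializes to a resolution of each $N_{\lambda,r}$.

Fix $j$ with $0\le j<m$. Representing the objects $X_i[j]$ and the maps $x_a[j]$ by modules and homomorphisms gives an $A$-$\Lambda$-bimodule $B$. Choose an embedding $\iota$ of $P'\otimes_AB$ in an injective $\Lambda$-module $I$, and let $M$ be the cokernel of
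$$
(u\otimes1,\,1\otimes\iota):k[x]\otimes(P'\otimes_AB)\longrightarrow k[x]\otimes\bigl((P''\otimes_AB)\oplus I\bigr).
$$
This map is split injective over $k[x]$, because its second component is. So $M$ is free of finite rank over $k[x]$. By the construction of cones in the stable category, $k[x]/(x-\lambda)^r\otimes_{k[x]}M$ is isomorphic in $\calT$ to $GN_{\lambda,r}[j]$.

We next remove projective summands. Write
$$
k(x)\otimes_{k[x]}M=V\oplus(k(x)\otimes P),
$$
where $P$ is a projective $\Lambda$-module and $V$ has no projective summand over the self-injective algebra $k(x)\otimes\Lambda$. Then $\Soc\Lambda$ annihilates $V$. The image $M_j$ of $M$ in $V$ is a bimodule that is free of finite rank over $k[x]$. The lattices $M$ and $M_j\oplus(k[x]\otimes P)$ coincide after inverting one polynomial. So, apart from finitely many $\lambda$, the module $k[x]/(x-\lambda)^r\otimes_{k[x]}M_j$ is isomorphic in $\calT$ to $GN_{\lambda,r}[j]$. It has no projective summand, since it is annihilated by $\Soc\Lambda$. When $N_{\lambda,r}$ is indecomposable, it is therefore the indecomposable module representing that object.

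By Theorem~\ref{covering-theorem}, each non-projective indecomposable module $Z$ that is not obtained in this way from $M_0,\ldots,M_{m-1}$ is $GK[j]$, where $0\le j<m$ and $K$ lies in $\calP$ or in one of finitely many tubes. Now $K$ is a summand of $RZ[-j]$ and has cohomology only in degrees $0$ and $1$. Its total cohomology thus has dimension at most $\hom(X[j]\oplus X[j-1],Z)$, which is bounded in terms of $\dim Z$. Only finitely many objects of $\calP$, or of a given tube, satisfy such a bound. Hence $\Lambda$ is domestic.

(3) There are infinitely many pairwise non-isomorphic $K\in\calR$ with the same dimension vector, and none of them is $\tau$-periodic. By Theorem~\ref{covering-theorem}(3), the indecomposable modules representing the $GK$ are pairwise non-isomorphic and are not fixed by $\tau$. Their dimensions are bounded, since they are cones of maps between two fixed modules. Over a tame algebra, all but finitely many indecomposable modules of each dimension are fixed by $\tau$ \cite{CB}. So $\Lambda$ is not tame, and it is wild by Drozd's theorem.
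\end{proof}

The regular components of $k\Delta$ are tubes when $\Delta$ is Euclidean, and have the form $\ZZ A_\infty$ when $\Delta$ is wild. So in the Euclidean case of Theorem~\ref{selfinjective-theorem} every stable component is $\ZZ\Delta$ or a tube, and in the wild case every stable component is $\ZZ\Delta$ or $\ZZ A_\infty$.

Finite dimensional Hopf algebras are self-injective. The tameness of blocks with a Euclidean component, known for group algebras, therefore extends as follows.

\begin{corollary}
Let $B$ be a block of a finite dimensional Hopf algebra over an algebraically closed field, for instance a block of a finite group scheme or of a restricted enveloping algebra. If the stable Auslander-Reiten quiver of $B$ has a component $\ZZ\Delta$ with $\Delta$ Euclidean, then $B$ is domestic.
\end{corollary}

\begin{thebibliography}{DPW}

\bibitem[Bes]{Bes} C. Bessenrodt, \textit{The Auslander-Reiten quiver of a modular group algebra revisited}, Math. Z. \textbf{206} (1991), 25--34.

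\bibitem[CB]{CB} W. Crawley-Boevey, \textit{On tame algebras and bocses}, Proc. London Math. Soc. (3) \textbf{56} (1988), 451--483.

\bibitem[DPW]{DPW} K. Diveris, M. Purin and P. Webb, \textit{The bounded derived category of a poset}, arXiv preprint (2017).

\bibitem[EKS]{EKS} K. Erdmann, O. Kerner and A. Skowro\'nski, \textit{Self-injective algebras of wild tilted type}, J. Pure Appl. Algebra \textbf{149} (2000), 127--176.

\bibitem[ES]{ES} K. Erdmann and A. Skowro\'nski, \textit{On Auslander-Reiten components of blocks and self-injective biserial algebras}, Trans. Amer. Math. Soc. \textbf{330} (1992), 165--189.

\bibitem[Hap]{Hap} D. Happel, \textit{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge University Press, 1988.

\bibitem[HPR]{HPR} D. Happel, U. Preiser and C.M. Ringel, \textit{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Lecture Notes in Math. \textbf{832}, Springer, 1980, 280--294.

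\bibitem[Ke1]{Kel} B. Keller, \textit{On differential graded categories}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 151--190.

\bibitem[Ke2]{Kel2} B. Keller, \textit{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[KR]{KR} B. Keller and I. Reiten, \textit{Acyclic Calabi-Yau categories}, Compos. Math. \textbf{144} (2008), 1332--1348.

\bibitem[Ker]{Ker} O. Kerner, \textit{Representations of wild quivers}, CMS Conf. Proc. \textbf{19}, Amer. Math. Soc., 1996, 65--107.

\bibitem[Oku]{Oku} T. Okuyama, \textit{On the Auslander-Reiten quiver of a finite group}, J. Algebra \textbf{110} (1987), 425--430.

\bibitem[RV]{RV} I. Reiten and M. Van den Bergh, \textit{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), 295--366.

\bibitem[Rie]{Rie} C. Riedtmann, \textit{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. \textbf{55} (1980), 199--224.

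\bibitem[Rin]{Rin} C.M. Ringel, \textit{Tame algebras and integral quadratic forms}, Lecture Notes in Math. \textbf{1099}, Springer, 1984.

\bibitem[Sch]{Sch} S. Scherotzke, \textit{Euclidean components for a class of self-injective algebras}, Colloq. Math. \textbf{115} (2009), 219--245.

\bibitem[Sko]{Sko} A. Skowro\'nski, \textit{Selfinjective algebras of polynomial growth}, Math. Ann. \textbf{285} (1989), 177--199.

\bibitem[SY]{SY} A. Skowro\'nski and K. Yamagata, \textit{Selfinjective algebras with hereditary stable slice}, J. Algebra \textbf{530} (2019), 146--162.

\bibitem[Web]{Web} P.J. Webb, \textit{The Auslander-Reiten quiver of a finite group}, Math. Z. \textbf{179} (1982), 97--121.

\bibitem[Zha]{Zha} Y. Zhang, \textit{The structure of stable components}, Canad. J. Math. \textbf{43} (1991), 652--672.

\end{thebibliography}
\end{document}
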